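\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\bbT{\mathbb T}
\def\bbE{\mathbb E}
\def\St{\mathbb S}
\def\Lam{\Lambda}
\def\lam{\lambda}
\def\Gam{\Gamma}
\def\uGam{\underline\Gamma}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\rB{{\rm B}}
\def\rV{{\rm V}}
\def\rd{{\rm d}}
\def\pe{\partial^{\rm e}}
\def\Zc{Z_\square}

\begin{document}

\title{The phase rule for a WR mixture\\ of $q$ interacting particle types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Widom--Rowlinson mixture of $q$ types in $\bbR^d$, $d\ge2$, in which
like particles interact through finite-range pair potentials. Hard spheres of
unequal diameters are an example. No symmetry between the types is assumed. If
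each exclusion diameter between two types exceeds the sum of their own repulsion
ranges, then at all sufficiently high pressures every pure phase is dominated by
one type, and the coexistence of types obeys the Gibbs phase rule. In particular,
each such isobar has exactly one point where all $q$ types coexist. The proof
needs no information on the structure of the dense phases and uses no cluster
expansion.
\end{abstract}

\section{Introduction}

{\bf 1.1. Preliminaries.} In the Widom--Rowlinson (WR) model \cite{WR}, unlike
particles repel each other and like particles do not interact. The second
assumption is a severe idealization, since each component is then an ideal gas.
In this paper we remove it. Particles of types $i\ne j$ in $\bbR^d$, $d\ge2$,
interact through
\beq\label{cross}
\Phi_{ij}(y)=\begin{cases}+\infty,&|y|\le D(i,j),\\ 0,&|y|>D(i,j),\end{cases}
\eeq
where $y$ is the difference of their positions and $D(i,j)=D(j,i)$. Particles of
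the same type $i$ interact through a finite-range potential $\Phi_{ii}$ which is
not repulsive beyond a distance $a_i\ge0$. Our main assumption is
\beq\label{gap}
D(i,j)>a_i+a_j,\qquad 1\le i<j\le q.
\eeq
The basic example is the non-additive mixture of hard spheres with diameters
$a_1,\dots,a_q$. We determine which types coexist at all high pressures, and thus
all the way to close packing; see Theorems 1.1 and 1.2.

Earlier results on such mixtures are of two kinds. Those of the first kind use a
symmetry between the types. Ruelle \cite{R} proved demixing for two types by a
Peierls argument. His proof allows equal hard cores
$a_1=a_2<\frac{\sqrt3}{2}D(1,2)$; see the account in \cite{LMNS}. Soft repulsion
was treated in \cite{LL}, and random-cluster proofs appeared in \cite{CCK,GH}.
The paper \cite{GH} covers any $q$ and admits a background potential, common to
all types, with a sufficiently short range of repulsion. All these arguments
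exchange the types inside a contour or a cluster. This cannot be done when, say,
$a_1\neq a_2$.

Results of the second kind rely on the Pirogov--Sinai theory (PST) \cite{PS,Z}.
Bricmont, Kuroda and Lebowitz \cite{BKL} obtained the phase diagram of the
non-symmetric WR model. Mazel, Suhov and Stuhl \cite{MSS}, whose paper is our
starting point, found the stable types at equal fugacities for $q\le4$, under a
triangle inequality for the diameters $D(i,j)$. In these works the pure phases
are constructed by convergent expansions around ideal gases. Other continuum
applications of the PST also start from explicit reference states. These are the
mean-field states in \cite{LMP} and in its extension to small hard cores
\cite{PT}, and the saturated states in \cite{DR}. General short-range potentials
are allowed in \cite{HJLP}, where they act only within the cubes of a fixed grid
and the proof uses reflection positivity. Transitions for specially constructed
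radial potentials of infinite range are given in \cite{O}.

For our model there is no reference state to expand around. A phase of type $i$
may be a nearly close-packed system of hard spheres. It is not known whether such
a system has one Gibbs measure or many \cite{BMP}, and in most dimensions even
its ground states are unknown. We therefore bound the partition function of a
droplet directly in terms of the exact pressure of the mixture. To do so, we
insert the droplet into a hole cut in a large system and estimate the cost of the
hole by Shearer's entropy inequality \cite{CGFS}. This is a positive-temperature
relative of the averaging arguments used for sphere packings, as in \cite{CZ}.
Condition \eqref{gap} guarantees that the holes needed for droplets of different
types leave a layer of space unused, and this layer provides the Peierls factor.

The form of the bound in Proposition 4.1, and its proof by induction in the
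volume, are modelled on \cite{Z}. The idea of deducing coexistence from the
absence of intermediate states is familiar from \cite{KS}. Here it is combined
with convexity of the pressure to produce the whole phase diagram.

\bigskip
{\bf 1.2. The model in detail. The results.} The temperature is absorbed in the
potentials. Each $\Phi_{ii}:\bbR^d\to\bbR\cup\{+\infty\}$ is even and measurable,
has bounded support, and satisfies
\beq\label{range}
\Phi_{ii}(y)\le0\quad\hbox{for }|y|>a_i .
\eeq
For each $i$ we require one of the following:
\begin{description}\setlength{\itemsep}{0pt}
\item[(a)] $\Phi_{ii}\ge0$;
\item[(b)] $\Phi_{ii}$ is bounded below and equals $+\infty$ near the origin.
\end{description}
Ideal gases, hard and soft spheres, and square wells are all included.

A configuration is a collection $X=(X_1,\dots,X_q)$ of locally finite subsets of
$\bbR^d$. It is {\it admissible} if no pair of particles has infinite energy. For
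finite $X$ let $U(X)$ be the sum of the pair energies. Given fugacities
$z_i=e^{u_i}$, $u=(u_1,\dots,u_q)\in\bbR^q$, define a measure on finite
configurations by
\[
\lam(\rd X)=\sum_{n_1,\dots,n_q\ge0}\ \prod_{i=1}^q\frac{z_i^{n_i}}{n_i!}\,
\rd y_{i,1}\cdots\rd y_{i,n_i}.
\]
For bounded $\Lam$ let $Z(\Lam)$ be the integral of $e^{-U}$ with respect to
$\lam$ over configurations in $\Lam$. The pressure is
\beq\label{pressure}
P(u)=\lim_{L\to\infty}L^{-d}\log Z(\Lam_L),\qquad \Lam_L=[0,L)^d .
\eeq
It is finite, convex and non-decreasing, and it tends to infinity with
$\max_iu_i$. The pressure of the fluid made of type $i$ alone is denoted by
$P_i(u_i)$.

A {\it DLR measure} is a probability measure on admissible configurations with
the following property. Given the configuration $Y$ outside a bounded $\Lam$, the
configuration inside has the law $Z(\Lam|Y)^{-1}e^{-U(X|Y)}\lam(\rd X)$, where
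$U(X|Y)$ is $U(X)$ plus the energy between $X$ and $Y$. A {\it pure phase} is a
shift-invariant ergodic DLR measure. We write
$\rho(\mu)=(\rho_1,\dots,\rho_q)$ for the vector of mean particle densities under
a shift-invariant measure $\mu$.

\bigskip
{\bf Theorem 1.1.} {\sl Let $d\ge2$, $q\ge2$, and assume \eqref{gap}. There exist
$c>0$ and $P_*<\infty$ such that, whenever $P(u)\ge P_*$, every pure phase $\mu$
has a unique type $i$ for which
\beq\label{type}
\rho_i(\mu)\ge c,\qquad \sum_{j\ne i}\rho_j(\mu)\le e^{-cP(u)}\le\frac c2 .
\eeq}

Call $i$ {\it stable} at $u$ if there is a pure phase of type $i$, and let
$\St(u)$ be the set of stable types. This set is non-empty, because pure phases
exist. Consider the isobar $\Sigma_P=\{u\in\bbR^q:P(u)=P\}$.

\bigskip
{\bf Theorem 1.2.} {\sl Under the assumptions of Theorem 1.1, the constants $c$
and $P_*$ can be chosen so that the following holds for every $P\ge P_*$.

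{\rm (I)} There is a bi-Lipschitz bijection $t:\bbR^q\to\bbR^q$ which maps
$\Sigma_P$ onto the boundary of the orthant $[0,\infty)^q$ and satisfies
\beq\label{rule}
\St(u)=\{i:\ t_i(u)=0\},\qquad u\in\Sigma_P .
\eeq
Hence, for each non-empty $Q\subseteq\{1,\dots,q\}$, the set
$\{u\in\Sigma_P:\St(u)=Q\}$ is a non-empty Lipschitz manifold of dimension
$q-|Q|$. All $q$ types are stable at exactly one point of $\Sigma_P$. The
pressure is not differentiable at any point where two or more types are stable.

{\rm (II)} If $u\in\Sigma_P$ and $i\in\St(u)$, then
$0\le P-P_i(u_i)\le e^{-cP}$.}

\bigskip
By assertion (II), each fugacity at the point of full coexistence gives the
corresponding one-type fluid the pressure $P$, up to an exponentially small
error.

Our last result concerns the question of \cite{MSS}: which types are stable when
the fugacities are equal? Let $v(r)$ be the volume of a ball of radius $r$, and
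put $D_i=\min_{j\ne i}D(i,j)$ and $D_*=\min_iD_i$.

\bigskip
{\bf Theorem 1.3.} {\sl In addition to the assumptions of Theorem 1.1, suppose
that $\Phi_{11}=\dots=\Phi_{qq}\ge0$, $a_1=\dots=a_q=a$ and $z_1=\dots=z_q=z$. If
\beq\label{dom}
v(D_i-a)-v(a)>v(D_*),
\eeq
then type $i$ is not stable for any sufficiently large $z$.}

\bigskip
{\bf Remark 1.1.} For $a=0$, condition \eqref{dom} reads $D_i>D_*$. This is the
first elimination made by the lexicographic rule of \cite{MSS}. Theorem 1.3 shows
that it survives for dense hard spheres, for any $q$ and without the triangle
inequality, when the diameters differ enough. For example, if $q=3$,
$D(1,3)=D(2,3)$ and \eqref{dom} holds for $i=3$, then $\St=\{1,2\}$ for large
$z$. $\qquad\blacktriangle$

\bigskip
{\bf Remark 1.2.} If all $\Phi_{ii}$ are non-negative, then $c$ and $P_*$ depend
only on $d$, $q$ and the numbers $D(i,j)$, $a_i$. They do not depend on the shape
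or strength of the potentials $\Phi_{ii}$. $\qquad\blacktriangle$

\bigskip
{\bf Remark 1.3.} The results have two limitations. First, we do not count the
pure phases of a given type. The theorems hold whether or not the one-type fluids
crystallize, and they do not decide that question. Second, additive and weakly
non-additive mixtures are not covered. We do not claim that \eqref{gap} is
optimal, and for two symmetric types Ruelle's condition is less restrictive. Some
lower bound on $D(i,j)$ is needed, however. If type 1 consists of hard spheres,
type 2 is ideal and $D(1,2)<a_1/2$, then
$\rho_2\ge z_2\big(1-(2D(1,2)/a_1)^d\big)$ however large $z_1$ is.
$\qquad\blacktriangle$

\bigskip
Contours are introduced in Section 2, and the droplet bound is proved in
Section 3. Theorem 1.1 is proved in sub-Section 4.3, and Theorems 1.2 and 1.3 in
sub-Sections 5.1 and 5.2. Section 6 contains the standard facts that we use.

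\section{Contours: definitions and a splitting lemma}

In this section we pass to a lattice picture. We then show how a configuration
falls into pieces when some of its contours are cut.

\bigskip
{\bf 2.1. Cells and constants.} A dilation of space multiplies the fugacities,
the densities and the pressure by a common constant. We may therefore assume that
\beq\label{scale}
D(i,j)\ge a_i+a_j+2\sqrt d,\qquad i\ne j .
\eeq
A {\it cell} is a cube $x+[0,1)^d$, $x\in\bbZ^d$, and we identify it with $x$.
Distances between cells and diameters of sets of cells refer to the maximum norm
on $\bbZ^d$. Two cells at distance 1 are {\it adjacent}, and connectedness refers
to this adjacency.

Fix an integer $R$ such that all potentials vanish for $|y|>R$. Cells at a
distance greater than $R$ do not interact. For a finite set of cells $\Lam$ write
$|\Lam|$ for its cardinality, and put
\[
\partial\Lam=\{x\notin\Lam:\ {\rm dist}(x,\Lam)\le R\},\qquad \kappa=(2R+1)^d .
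\]

Only the types with a hard core can have attraction. Hence there is $b\ge0$ with
the following property: in any admissible configuration, the negative parts of
the energies of all pairs having a particle in a given cell add up to at most
$b$. If all potentials are non-negative we take $b=0$. The constants $C$, $C_1$,
$c_1$, $c_2$ and the meaning of `large $P$' depend only on $d,q,R,b$ and on
parameters explicitly introduced. Throughout, $P$ stands for $P(u)$.

Let $\Zc\ge1$ be the partition function of one cell. Allowing particles only in
the cells of $(R+1)\bbZ^d$, we obtain
\beq\label{cell}
\max_ju_j\le\log\Zc\le\kappa P .
\eeq

Let $N$ be the number of particles in a given cell and $\mu$ a DLR measure. Since
$Z(\Lam|Y)\ge1$, we have
\[
\bbE_\mu2^N\le e^b\!\int2^Ne^{-U}\rd\lam
=e^b\!\iint e^{-U(X\cup X')}\lam(\rd X)\lam(\rd X')\le e^{2b}\Zc^2,
\]
where the integrals are over configurations in the cell. Split an expectation
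according to whether $N\le CsP$. For large $P$, any $s\ge1$ and any event $\cA$
this gives
\beq\label{occup}
\bbE_\mu\big[N\,{\bf 1}_\cA\big]\le CsP\,\mu(\cA)+e^{-sP}.
\eeq

\bigskip
{\bf 2.2. Colourings and contours.}

\medskip
{\bf Definition 2.1.} A {\it colouring} is a map
$\sigma:\bbZ^d\to\{0,1,\dots,q\}$ such that adjacent cells with non-zero values
have equal values. A cell with value 0 is called a {\it zero}.

For admissible $X$, put $\sigma_X(x)=i$ if the cell $x$ contains a point at
distance at most $a_i$ from a particle of type $i$. Put $\sigma_X(x)=0$ if there
is no such $i$. $\qquad\blacktriangle$

\bigskip
Points in equal or adjacent cells are less than $2\sqrt d$ apart. By
\eqref{scale}, $\sigma_X$ is therefore well defined and is a colouring. The cells
coloured by one particle form a connected set, which contains the cell of the
particle and lies within distance $R$ of it. Note also that any colouring is
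constant on a connected set without zeros.

\bigskip
{\bf Definition 2.2.} Given a colouring, take all cells within distance $R$ of a
zero. A {\it contour} $\Gam$ is a connected component $\rB(\Gam)$ of this set,
together with the colours on it. The number of zeros in $\Gam$ is denoted by
$n(\Gam)$, and the diameter of $\Gam$ is that of $\rB(\Gam)$.

If $\rB(\Gam)$ is finite, its {\it hull} $\rV(\Gam)$ is the complement of the
infinite component of $\bbZ^d\setminus\rB(\Gam)$. The set of cells outside
$\rV(\Gam)$ and adjacent to it is denoted by $\pe\rV(\Gam)$. A contour is
{\it external} if it does not lie in the hull of another contour.
$\qquad\blacktriangle$

\bigskip
Any two zeros of a contour are joined by a chain of its zeros with steps at most
$2R+1$. Hence, with $n=n(\Gam)$,
\beq\label{size}
|\rB(\Gam)|\le\kappa n,\qquad {\rm diam}\,\Gam+1\le(2R+1)n,\qquad
|\rV(\Gam)|\le\kappa n^d .
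\eeq
By the usual count of connected sets, there are at most $C_1^n$ contours having
$n$ zeros, one of which is a given cell.

\bigskip
{\bf Lemma 2.1.} {\sl Consider a colouring all of whose contours are finite.

{\rm (i)} Each set $\pe\rV(\Gam)$ is connected and meets no contour.

{\rm (ii)} If a contour $\Gam'$ meets $\rV(\Gam)$, then
$\rV(\Gam')\subseteq\rV(\Gam)$. Two hulls which are not nested are disjoint and
not adjacent.

{\rm (iii)} Let a connected set $A$ contain a family of disjoint hulls $\rV$
together with the sets $\pe\rV$. Then $A$ remains connected after these hulls are
removed.}

\bigskip
{\bf Proof of Lemma 2.1.} (i) Both $\rV=\rV(\Gam)$ and its complement are
connected. The corresponding unions of closed cubes are closed connected sets
covering $\bbR^d$. Their intersection is connected, because $\bbR^d$ is
unicoherent. This intersection is covered by the closed cubes of $\pe\rV$ and
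meets each of them. So $\pe\rV$ is connected. Its cells are adjacent to
$\rB(\Gam)$ without belonging to it, and thus they lie in no contour.

(ii) A contour $\Gam'\ne\Gam$ lies in one component of
$\bbZ^d\setminus\rB(\Gam)$. If this component is finite, its complement is an
infinite connected set avoiding $\Gam'$, and so $\rV(\Gam')\subset\rV(\Gam)$. If
neither contour meets the hull of the other, then $\rV(\Gam)\cup\pe\rV(\Gam)$ is
connected, avoids $\Gam'$, and contains cells outside $\rV(\Gam')$. It therefore
lies entirely outside $\rV(\Gam')$.

(iii) A path in $A$ enters and leaves a hull $\rV$ through $\pe\rV$. By (i), the
part inside $\rV$ can be replaced by a path in $\pe\rV$. By (ii), the new path
avoids the other hulls of the family. $\qquad\blacksquare$

\bigskip
{\bf 2.3. Cutting along contours.} Let $\Lam$ be a finite set of cells and $i$ a
type. Let $X$ be a finite admissible configuration with $\sigma_X=0$ outside
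$\Lam$. Define $\sigma_X^{\Lam,i}$ to be $\sigma_X$ on $\Lam$ and $i$ outside
$\Lam$. We say that $X$ {\it fits} $(\Lam,i)$ if $\sigma_X^{\Lam,i}$ is a
colouring. In that case `the contours of $X$' means the contours of
$\sigma_X^{\Lam,i}$; all their zeros lie in $\Lam$.

\bigskip
{\bf Definition 2.3.} Let $\Om(\Lam\|i)$ be the set of configurations which fit
$(\Lam,i)$ and all of whose contours have hulls in $\Lam$. Put
\beq\label{Xi}
\Xi(\Lam\|i)=\int_{\Om(\Lam\|i)}e^{-U}\,\rd\lam .
\eeq
In particular, $\Xi(\varnothing\|i)=1$. $\qquad\blacktriangle$

\bigskip
Call a cell {\it foreign} if it contains a particle of a type other than $i$, and
let $F(X)$ be the number of foreign cells. For $X\in\Om(\Lam\|i)$ we record two
properties.
\begin{description}\setlength{\itemsep}{0pt}
\item[(F1)] No foreign cell is within distance $R$ of the complement of $\Lam$.
Indeed, a cell outside $\Lam$ has colour $i$ and lies in no contour, so the cube
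of radius $R$ around it has colour $i$.
\item[(F2)] Every foreign cell lies in the hull of an external contour. Indeed,
the complement of these hulls is connected and has no zeros, so it has
colour $i$.
\end{description}

{\bf Definition 2.4.} Let $X$ fit $(\Lam,i)$. A non-empty collection $\uGam$ of
its contours is a {\it cut} of $X$ if the hull of every remaining contour lies in
$\Lam$ and contains no contour from $\uGam$. We write $n(\uGam)$ for the total
number of zeros in $\uGam$. We write $Z(\Lam,i;\uGam)$ for the integral of
$e^{-U}$ over all $X$ which fit $(\Lam,i)$ and have $\uGam$ as a cut.
$\qquad\blacktriangle$

\bigskip
{\bf Lemma 2.2.} {\sl Let $\uGam$ be a cut of some configuration fitting
$(\Lam,i)$, and put $n=n(\uGam)$. There are disjoint sets
$\Lam^1,\dots,\Lam^q\subset\Lam$, depending only on $\Lam$ and $\uGam$, such that
\beq\label{pieces}
\sum_j|\Lam^j|=|\Lam|-n,\qquad \sum_j|\partial\Lam^j|\le|\partial\Lam|+q\kappa n,
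\eeq
and
\beq\label{split}
Z(\Lam,i;\uGam)\le e^{b\kappa n}\prod_j\Xi(\Lam^j\|j).
\eeq}

{\bf Proof of Lemma 2.2.} Let $X$ have the cut $\uGam$. Put
$\sigma=\sigma_X^{\Lam,i}$, and let $B$ be the union of the sets $\rB(\Gam)$,
$\Gam\in\uGam$. Then $|B|\le\kappa n$. In this proof, a `hull' means a maximal
hull of a remaining contour.

For each hull $\rV$, the set $\rV\cup\pe\rV$ is connected and avoids $B$. It thus
lies in one component $A$ of $\bbZ^d\setminus B$. By Lemma 2.1, what is left of
$A$ after removing the hulls is connected. It has no zeros, so it has a single
colour $\ell(A)$. It also contains every cell of $A$ adjacent to $B$. A cell of
$B$ adjacent to $A$ is not a zero, and hence has colour $\ell(A)$ too. So
$\ell(A)$ is determined by $\uGam$.

Give the {\it label} $\ell(A)$ to all cells of $A$, and the label $\sigma(x)$ to
each non-zero cell $x\in B$. Only the $n$ zeros of $B$ are left without a label.
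The labels depend only on $\uGam$, and they have three properties:
\begin{description}\setlength{\itemsep}{0pt}
\item[(1)] adjacent labelled cells have the same label;
\item[(2)] outside the hulls, the label is the colour;
\item[(3)] the label is constant on each set $\rV\cup\pe\rV$.
\end{description}
Let $\Lam^j$ be the set of cells of $\Lam$ with label $j$. The first relation in
\eqref{pieces} is then clear.

If $x\notin B$, the cube of radius $R$ around $x$ is labelled, and by (1) its
label is constant. So a cell $x\in\partial\Lam^j\setminus B$ has label $j$. It
then lies outside $\Lam$, and hence in $\partial\Lam$, and it determines $j$.
This proves the second relation in \eqref{pieces}.

Let $X^j$ be the part of $X$ in $\Lam^j$. By (1), the cells coloured by one
particle all have the same label. Hence $X$ is the union of the $X^j$, and
$\sigma_{X^j}$ equals $\sigma_X$ on $\Lam^j$ and vanishes elsewhere. By (2) and
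(3), $\sigma_{X^j}^{\Lam^j,j}$ equals $\sigma$ on the hulls with label $j$ and
equals $j$ elsewhere. On the boundaries $\pe\rV$ of these hulls $\sigma$ equals
$j$ as well. Therefore $\sigma_{X^j}^{\Lam^j,j}$ is a colouring, and its contours
lie in these hulls, which are subsets of $\Lam^j$. Thus
$X^j\in\Om(\Lam^j\|j)$.

Finally, two cells with different labels can interact only if both lie in $B$.
Hence $U(X)\ge\sum_jU(X^j)-b|B|$. Since $\lam$ factorizes over disjoint regions,
\eqref{split} follows. $\qquad\blacksquare$

\section{The ensemble of nearly pure configurations}

Here we bound the contribution to $\Xi(\Lam\|i)$ of the configurations with few
foreign cells. The volume term in the bound is the exact pressure $P$, and the
boundary term is a small fraction of $P$ per boundary cell. The type $i$ is fixed
throughout the section.

\bigskip
{\bf 3.1. The cost of a hole.} Let $\bbT$ be a torus of $L^d$ cells, where
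$L>2R+1$. For $s\ge0$ put
\[
Z_s=\int e^{-U-sF}\,\rd\lam ,
\]
where the integral is over configurations on $\bbT$. Let $\bbE_s$ denote
expectation under the corresponding probability measure. This measure is
invariant under the shifts of $\bbT$.

\bigskip
{\bf Lemma 3.1.} {\sl Let $\Lam\subset\bbT$ and $\theta=|\Lam|/|\bbT|$. Let $G$
be a bounded function of the configuration in $\bbT\setminus\Lam$. Then
\beq\label{hole}
\log\int_{\bbT\setminus\Lam}e^{-U-sF-G}\,\rd\lam\ \ge\
(1-\theta)\log Z_s-b|\partial\Lam|-\bbE_sG .
\eeq}

{\bf Proof of Lemma 3.1.} Absorb the energy within a cell into the one-cell
measure $m=e^{-U}\lam$, which has total mass $\Zc$. The rest of the energy is
$W=W^+-W^-$, where $W^\pm$ collect the positive and negative parts of the
energies of pairs in different cells. Let $H$ be the entropy of our probability
measure relative to the product of the measures $m$, as defined in
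sub-Section 6.2. Then
\[
\log Z_s=H-\bbE_sW^++\bbE_sW^--s\,\bbE_sF ,
\]
and all terms are finite.

Denote by a prime the same quantities for the restriction of the configuration to
$\bbT\setminus\Lam$. Lemma 6.2 gives $H'\ge(1-\theta)H$. Shift invariance gives
$\bbE_sF'=(1-\theta)\bbE_sF$.

Next, assign one half of each pair energy to each of the two cells involved. The
cells of $\bbT\setminus\Lam$ receive, in the mean, the fraction $1-\theta$ of
$W^\pm$. To obtain $(W^\pm)'$ we must drop from their shares the pairs joining
$\partial\Lam$ to $\Lam$. Therefore
\[
\bbE_s(W^+)'\le(1-\theta)\,\bbE_sW^+,\qquad
\bbE_s(W^-)'\ge(1-\theta)\,\bbE_sW^--b|\partial\Lam| .
\]
By Jensen's inequality, with the law of the restriction as a trial measure, the
left side of \eqref{hole} is at least $H'-\bbE_s(W'+sF'+G)$. The above estimates
now give the result. $\qquad\blacksquare$

\bigskip
{\bf 3.2. Inserting a droplet.}

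\medskip
{\bf Lemma 3.2.} {\sl Let $\eta\in(0,1)$, and let $\Xi_\eta(\Lam\|i)$ be the part
of the integral \eqref{Xi} over configurations with $F(X)\le\eta|\Lam|$. Then,
for every finite $\Lam$,
\beq\label{leaf}
\log\Xi_\eta(\Lam\|i)\le P|\Lam|+\big(\eta\kappa P+2b+\log2\big)|\partial\Lam| .
\eeq}

{\bf Proof of Lemma 3.2.} Place $\Lam$ in a large torus $\bbT$. The equilibrium
state on $\bbT$ may contain many foreign cells, so we first suppress them. The
function $\bbE_sF$ is continuous in $s$ and tends to $0$ as $s\to\infty$. Put
$s=0$ if $\bbE_0F\le\eta|\bbT|$. Otherwise choose $s>0$ with
$\bbE_sF=\eta|\bbT|$. In both cases $\bbE_sF\le\eta|\bbT|$. Since
$Z_0/Z_s=\bbE_se^{sF}$, Jensen's inequality gives
\beq\label{tilt}
\log Z_s+s\eta|\bbT|\le\log Z_0 .
\eeq

Let $Z^\circ$ be the integral of $e^{-U-sF}$ over the configurations $Y$ in
$\bbT\setminus\Lam$ which have no foreign cell in $\partial\Lam$. Take such a $Y$
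and any $X\in\Om(\Lam\|i)$. By (F1) and the choice of $Y$, only particles of type
$i$ can interact between $X$ and $Y$. Since $\sigma_X=0$ outside $\Lam$, two such
particles are more than $a_i$ apart. By \eqref{range},
$U(X\cup Y)\le U(X)+U(Y)$. Hence
\beq\label{insert}
Z_s\ge e^{-s\eta|\Lam|}\,\Xi_\eta(\Lam\|i)\,Z^\circ .
\eeq

It remains to bound $Z^\circ$ from below. Let $G$ be $\log\Zc$ times the number
of foreign cells in $\partial\Lam$. Consider the configurations in
$\bbT\setminus\Lam$ whose foreign cells in $\partial\Lam$ form a given set $J$.
Emptying the cells of $J$ produces a configuration counted in $Z^\circ$. This
does not increase $F$, and it removes at most $b|J|$ of attraction between
different cells. Integration over the contents of $J$ gives at most $\Zc^{|J|}$,
which is cancelled by $e^{-G}$. Summing over $J$, we obtain
\beq\label{erase}
\int_{\bbT\setminus\Lam}e^{-U-sF-G}\,\rd\lam\le(1+e^b)^{|\partial\Lam|}\,Z^\circ .
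\eeq
By shift invariance and \eqref{cell}, $\bbE_sG\le\eta\kappa P|\partial\Lam|$.
Lemma 3.1 and \eqref{erase} now yield
\[
\log Z^\circ\ge(1-\theta)\log Z_s-\big(\eta\kappa P+2b+\log2\big)|\partial\Lam| .
\]
Substituting this into \eqref{insert}, we find
\[
\log\Xi_\eta(\Lam\|i)\le\theta\big(\log Z_s+s\eta|\bbT|\big)
+\big(\eta\kappa P+2b+\log2\big)|\partial\Lam| .
\]
By \eqref{tilt}, the first term is at most $|\Lam|\,|\bbT|^{-1}\log Z_0$. By
Lemma 6.1, this tends to $P|\Lam|$ as the torus grows. $\qquad\blacksquare$

\section{Unrestricted partition functions and DLR measures}

We now remove the restriction on the number of foreign cells. The resulting bound
holds for every type, so there is no need to distinguish between stable and
unstable types.

\bigskip
{\bf 4.1. An upper bound for $\Xi(\Lam\|i)$.}

\medskip
{\bf Proposition 4.1.} {\sl Let $0<\eps\le1/4$ and $\tau=\eps P/(q\kappa)$. If
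$P$ is large enough, depending on $\eps$, then for all $i$ and all finite $\Lam$,
\beq\label{main}
\Xi(\Lam\|i)\le e^{P|\Lam|+\tau|\partial\Lam|}.
\eeq
Moreover, for every cut $\uGam$,
\beq\label{peierls}
Z(\Lam,i;\uGam)\le e^{P|\Lam|+\tau|\partial\Lam|}\,e^{-(1-2\eps)Pn(\uGam)}.
\eeq}

{\bf Proof of Proposition 4.1.} We use induction in $|\Lam|$. For
$\Lam=\varnothing$ there is nothing to prove. Let $\Lam\ne\varnothing$, and
suppose that \eqref{main} holds for all smaller sets and all types. The sets
$\Lam^j$ in Lemma 2.2 are smaller than $\Lam$. That lemma therefore gives, with
$n=n(\uGam)$,
\[
Z(\Lam,i;\uGam)\le
\exp\big(P|\Lam|+\tau|\partial\Lam|-(P-q\kappa\tau-b\kappa)n\big).
\]
This implies \eqref{peierls} for $\Lam$, as soon as $\eps P\ge b\kappa$.

Put $\eta=\eps/(2q\kappa^2)$, so that $\eta\kappa P=\tau/2$. By Lemma 3.2, for
large $P$ the configurations with $F(X)\le\eta|\Lam|$ contribute at most one half
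of the right side of \eqref{main}.

Now let $X\in\Om(\Lam\|i)$ and $F(X)>\eta|\Lam|$. Let $N_n$ be the number of
external contours of $X$ having $n$ zeros. By (F2) and \eqref{size},
$\sum_nN_n\kappa n^d>\eta|\Lam|$. Since $\sum_nn^{-2}<2$, there is an $n$ such
that
\[
N_n\ge m_n:=\left\lceil\frac{\eta|\Lam|}{2\kappa n^{d+2}}\right\rceil\ge1 .
\]
Any $m_n$ of these contours form a cut of $X$, because they are external. The
number of possible collections of $m_n$ contours, each having $n$ zeros in
$\Lam$, is at most
\[
\frac{(|\Lam|C_1^n)^{m_n}}{m_n!}\le
\left(\frac{e|\Lam|C_1^n}{m_n}\right)^{m_n}\le
\big(2e\kappa\eta^{-1}n^{d+2}C_1^n\big)^{m_n}.
\]
Note that $|\Lam|$ has disappeared from the base of the last power. By
\eqref{peierls}, the configurations with $F(X)>\eta|\Lam|$ contribute at most
\[
e^{P|\Lam|+\tau|\partial\Lam|}\sum_{n\ge1}
\big(2e\kappa\eta^{-1}n^{d+2}C_1^n\,e^{-Pn/2}\big)^{m_n}.
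\]
As $m_n\ge1$, the sum is less than $1/2$ for large $P$, uniformly in $\Lam$. This
proves \eqref{main}. $\qquad\blacksquare$

\bigskip
{\bf 4.2. Contours under a DLR measure.} Let $\mu$ be a DLR measure, and let
$X^L$ be the part of the configuration in $\Lam_L$. Let $\Lam$ be the cube
obtained from $\Lam_L$ by adding $R+1$ layers of cells. Then $\sigma_{X^L}$
vanishes on the outermost layer of $\Lam$ and outside $\Lam$. Hence $X^L$ fits
$(\Lam,1)$. The outermost layer belongs to one contour, of diameter greater than
$L$. Every other contour lies inside this layer, and so its hull is contained in
$\Lam$.

\bigskip
{\bf Lemma 4.2.} {\sl Let $\eps$ and $P$ be as in Proposition 4.1. Let $\cC$ be a
class of finite non-empty collections of contours, and put
\[
\delta=\sup_{x\in\bbZ^d}\ \sum e^{-(1-3\eps)Pn(\uGam')},
\]
where the sum is over all $\uGam'\in\cC$ having a zero at $x$. Suppose that for
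all large $L$ a cut $\uGam$ of $X^L$ is chosen, as a function of the colouring,
and that it is a disjoint union of members of $\cC$. Then
\[
\limsup_{L\to\infty}L^{-d}\,\bbE_\mu n(\uGam)\le\frac{\delta}{\eps P}.
\]}

{\bf Proof of Lemma 4.2.} By the DLR equation and Lemma 6.1, the density of $X^L$
with respect to $\lam$ is at most $\exp\big(-U-PL^d+o(L^d)\big)$. Also,
$P|\Lam|+\tau|\partial\Lam|=PL^d+o(L^d)$. So \eqref{peierls} gives
\[
\bbE_\mu e^{\eps Pn(\uGam)}\le e^{o(L^d)}\sum_{\uGam}e^{-(1-3\eps)Pn(\uGam)}
\le e^{o(L^d)+\delta|\Lam|},
\]
where the sum is over all possible values of the cut. Apply Jensen's inequality.
$\qquad\blacksquare$

\bigskip
{\bf Proposition 4.3.} {\sl Let $P$ be large, and let $\mu$ be a DLR measure
which is invariant and ergodic under the shifts by $\bbZ^d$.

{\rm (i)} For every integer $K\ge0$, the probability that the cell $0$ belongs to
the hull of a finite contour of $\sigma_X$ of diameter at least $K$ does not
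exceed $e^{-c_2P(K+1)}$.

{\rm (ii)} There is a type $i$ for which the following holds almost surely. All
contours of $\sigma_X$ are finite, each of them lies in the hull of an external
contour, and the complement of these hulls is connected and has colour $i$.}

\bigskip
{\bf Proof of Proposition 4.3.} Take $\eps=1/4$. For $L>K$, the contours of $X^L$
of diameter at least $K$ form a cut. Indeed, the hull of a contour has the same
diameter as the contour, so the hull of a remaining contour cannot contain any of
them. Apply Lemma 4.2, with $\cC$ consisting of the single contours of diameter
at least $K$. By \eqref{size},
\[
\delta\le\sum_{n\ge(K+1)/(2R+1)}C_1^ne^{-Pn/4}\le e^{-c_1P(K+1)}.
\]
Let $\cA_K(x)$ be the event that $x$ is a zero of $\sigma_X$ whose contour has
diameter at least $K$, possibly infinite. This event is determined by the
particles within a distance from $x$ depending only on $K$ and $R$. So for all
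but $O(L^{d-1})$ cells $x\in\Lam_L$ it coincides with the same event for $X^L$.
By shift invariance and Lemma 4.2, for $P\ge4$,
\[
\mu(\cA_K(x))\le e^{-c_1P(K+1)}.
\]
In particular, there are almost surely no infinite contours.

A contour of diameter $k$ whose hull contains $0$ has a zero within distance $k$
of the origin. The probability in (i) is thus at most
$\sum_{k\ge K}(2k+1)^de^{-c_1P(k+1)}$, which proves (i).

It follows that almost surely each cell belongs to finitely many hulls. Hence
each contour lies in the hull of an external one. By Lemma 2.1, the complement of
these hulls is non-empty and connected. It has no zeros, so it has a single
colour. By ergodicity this colour is not random. $\qquad\blacksquare$

\bigskip
{\bf 4.3. Proof of Theorem 1.1.} First let $\mu$ and $i$ be as in
Proposition 4.3. Taking $K=0$, we get $\mu(\sigma_X(0)\ne i)\le e^{-c_2P}$. If
$\sigma_X(0)=i$, there is a particle of type $i$ in one of the $\kappa$ cells
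within distance $R$ of the origin. So the mean number of particles of type $i$
per cell is at least $1/(2\kappa)$. If the cell $0$ contains a particle of
another type, then $\sigma_X(0)\ne i$. By \eqref{occup}, the mean number of such
particles per cell is at most $CPe^{-c_2P}+e^{-P}$. These bounds give
\eqref{type} for a suitable $c>0$ and large $P$.

Now let $\mu$ be a pure phase. Its $\bbZ^d$-ergodic components are DLR measures.
The limiting empirical densities are invariant under all shifts by $\bbR^d$, and
so they equal $\rho(\mu)$ almost surely. Thus almost every component has the mean
densities $\rho(\mu)$, and \eqref{type} holds for $\mu$. Clearly it can hold for
only one $i$. $\qquad\blacksquare$

\section{Coexistence and dominance}

{\bf 5.1. Proof of Theorem 1.2.} Fix $P\ge P_*$. In this sub-section $P$ is this
fixed number, and $P(\cdot)$ is the pressure function. Write $\partial P(u)$ for
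its set of subgradients at $u$, and put
\[
\cK_i=\Big\{\rho\in[0,\infty)^q:\ \rho_i\ge c,\ \
\sum_{j\ne i}\rho_j\le\rho_i/2\Big\}.
\]
We claim that, for $u\in\Sigma_P$,
\beq\label{crit}
i\in\St(u)\quad\Longleftrightarrow\quad\partial P(u)\cap\cK_i\ne\varnothing .
\eeq
By Lemma 6.1, $\partial P(u)$ is the set of density vectors of the
shift-invariant DLR measures. The density vector of a pure phase of type $i$ lies
in $\cK_i$. On the other hand, if there is no such phase, then \eqref{type} and
the ergodic decomposition give $\rho_i\le c/2$ for every $\rho\in\partial P(u)$.
This proves \eqref{crit}. By \eqref{occup}, all subgradients at points of
$\Sigma_P$ have coordinates at most $CP$.

Each type $i$ is stable at some point of $\Sigma_P$. To see this, take the
fugacities $z_j$, $j\ne i$, so small that $e^b\sum_{j\ne i}z_j<\min(c,P)$. By
\eqref{local}, the pressure is then less than $P$ for small $z_i$, and it tends
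to infinity with $z_i$. At the value of $z_i$ where it equals $P$, no type
$j\ne i$ is stable, since $\rho_j\le e^bz_j<c$. So $i$ is stable there.

We can thus define, for $u\in\bbR^q$,
\beq\label{tdef}
t_i(u)=\inf\left\{\frac{\rho\cdot(u'-u)}{\rho_i}:\ \ u'\in\Sigma_P,\ \
\rho\in\partial P(u')\cap\cK_i\right\}.
\eeq
For each pair $(u',\rho)$ in \eqref{tdef}, convexity gives
\beq\label{sub}
\rho\cdot(u'-u)\ge P-P(u).
\eeq
As $c\le\rho_i\le CP$, it follows that $t_i$ is finite. It also follows that
$t_i(u)\ge0$ on $\Sigma_P$, and that $t_i(u)>0$ when $P(u)<P$.

By the definition of $\cK_i$, the function $t_i(u)+u_i$ is an infimum of affine
functions with Lipschitz constant at most $1/2$ in the maximum norm. So
$t=(t_1,\dots,t_q)$ differs from $u\mapsto-u$ by a contraction. It is therefore a
bi-Lipschitz bijection of $\bbR^q$.

Next we prove \eqref{rule}. Let $u\in\Sigma_P$. If $i\in\St(u)$, the choice
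$u'=u$ in \eqref{tdef} gives $t_i(u)=0$. Conversely, let $t_i(u)=0$. Take a
minimizing sequence $(u^k,\rho^k)$ in \eqref{tdef} along which $\rho^k$ converges
to some $\rho\in\cK_i$. Then $\rho^k\cdot(u^k-u)\to0$. For every $w\in\bbR^q$,
\[
P(w)\ge P+\rho^k\cdot(w-u^k)\ \longrightarrow\ P+\rho\cdot(w-u).
\]
Thus $\rho\in\partial P(u)$, and $i\in\St(u)$ by \eqref{crit}.

Since $\St(u)\ne\varnothing$, the map $t$ sends $\Sigma_P$ into the boundary of
the orthant. We have seen that it sends $\{P(u)<P\}$ into the interior. Finally,
let $P(u)>P$. Then $\widetilde u=u-(s,\dots,s)$ lies in $\Sigma_P$ for some
$s>0$. For $i\in\St(\widetilde u)$, formula \eqref{tdef} gives
$t_i(u)\le t_i(\widetilde u)-s<0$, so $t(u)$ is outside the orthant. As $t$ is a
bijection, it maps $\Sigma_P$ onto the boundary of the orthant. Pure phases of
different types give different subgradients, and the proof of (I) is complete.

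To prove (II), let $\rho$ be the density vector of a pure phase of type $i$ at
$u\in\Sigma_P$. Clearly $P_i(u_i)\le P$. For $s\ge1$ put $w_i=u_i$ and
$w_j=\min(u_j,-sP)$, $j\ne i$. By \eqref{cell}, $0\le u_j-w_j\le(\kappa+s)P$. By
\eqref{local}, $P(w)\le P_i(u_i)+qe^{b-sP}$. The inequality
$P\le P(w)+\rho\cdot(u-w)$ now gives
\beq\label{loc}
P-P_i(u_i)\le(\kappa+s)P\sum_{j\ne i}\rho_j+qe^{b-sP}.
\eeq
Take $s=1$ and use \eqref{type}. Assertion (II) follows after decreasing $c$ and
increasing $P_*$. $\qquad\blacksquare$

\bigskip
{\bf 5.2. Proof of Theorem 1.3.} Here $b=0$, and all one-type fluids have the
same pressure $P^\circ\le P$. By \eqref{cell}, $P\to\infty$ as $z\to\infty$. We
compare a lower bound for $P-P^\circ$ with an upper bound which holds if $i$ is
stable. Put
\[
n_*=v(D_i-a-\sqrt d)-v(a+\sqrt d),\qquad h=v(D_*+2\sqrt d).
\]
By \eqref{dom}, we can dilate space so that $n_*>h$, in addition to
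\eqref{scale}. Then choose $\eps\in(0,1/4)$ with $(1-4\eps)n_*>h$. The type of a
pure phase is the index of its largest density, so it is not affected by the
dilation.

\medskip
{\it The lower bound.} Take two types $k,l$ with $D(k,l)=D_*$. Let $H_x$ be the
set of cells containing a point within distance $D_*$ of the cell $x$. Then
$|H_x|\le h$. Consider a torus whose side is divisible by $2R+1$, and a subset
$S$ of the sublattice of spacing $2R+1$. Put one particle of type $l$ in each
cell of $S$, and put particles of type $k$ outside $\bigcup_{x\in S}H_x$.

Lemma 3.1 applies to the fluid of type $k$ alone, with $s=0$ and $G=0$. If
$Z_\bbT^\circ\ge1$ is its partition function on the torus, these configurations
have total weight at least $z^{|S|}(Z_\bbT^\circ)^{1-h|S|/|\bbT|}$. Sum over $S$
and let the torus grow. For $z\ge1$ we obtain
\beq\label{lower}
P-P^\circ\ge\kappa^{-1}\log\big(1+ze^{-hP^\circ}\big)\ge(2\kappa)^{-1}e^{-hP}.
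\eeq

\medskip
{\it The upper bound.} Suppose that $i$ is stable. Let $\mu$ be a
$\bbZ^d$-ergodic component of a pure phase of type $i$, having the same
densities. Then Proposition 4.3(ii) holds with this $i$.

We claim that the hull $\rV$ of an external contour has at least $n_*$ zeros if
it contains a foreign cell. Let $A$ be the set of particles of types other than
$i$ in $\rV$, and let $A^r$ be its closed $r$-neighbourhood. The cells of
$\pe\rV$ have colour $i$ and lie in no contour, so all cells within distance $R$
of them have colour $i$. Hence every cell meeting $A^{D_i}$ belongs to $\rV$.
Moreover, a particle of a type other than $i$ outside $\rV$ cannot colour a cell
of $\rV$, since the cells which it colours form a connected set avoiding
$\pe\rV$.

Consider a cell contained in $A^{D_i-a}\setminus A^a$. It is not coloured by a
particle of $A$. Nor is it coloured by a particle of type $i$, because such
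particles lie outside $A^{D_i}$. It is therefore a zero in $\rV$. These cells
cover the set $A^{D_i-a-\sqrt d}\setminus A^{a+\sqrt d}$. For $r<r'$, the
Brunn--Minkowski inequality and the bound ${\rm vol}(A^r)\ge v(r)$ give
\[
{\rm vol}(A^{r'})-{\rm vol}(A^r)\ge v(r')-v(r).
\]
This proves the claim.

Fix $K$ with $c_2(K+1)\ge n_*$ and $K+1\ge(2R+1)n_*$. Call a hull {\it heavy} if
its diameter is less than $K$ and it contains at least $n_*$ zeros. In the
setting of Lemma 4.2, let $\uGam$ consist of all contours of diameter at least
$K$ and all contours lying in heavy hulls. This is a cut, because a hull of
diameter less than $K$ which contains a heavy hull is itself heavy.

The cut $\uGam$ is a disjoint union of collections of two kinds: a single contour
of diameter at least $K$, or all the contours in a maximal heavy hull. Each
collection has at least $n_*$ zeros. The number of possible collections of the
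second kind with a zero at a given cell is bounded independently of $P$. Hence
$\delta\le Ce^{-(1-3\eps)n_*P}$ in Lemma 4.2.

The event that a given cell is a zero in a heavy hull is local. As in the proof
of Proposition 4.3, its probability is at most $\delta/(\eps P)$. If the cell $0$
is foreign, then by the claim it lies either in a heavy hull or in a hull of
diameter at least $K$. Using Proposition 4.3(i), we get
\[
\mu(\hbox{the cell $0$ is foreign})\le(2K+1)^d\,\frac{\delta}{\eps P}+e^{-n_*P}
\le Ce^{-(1-3\eps)n_*P}.
\]
Apply \eqref{occup} and then \eqref{loc}, both with $s=n_*$. For large $P$ this
gives $P-P^\circ\le e^{-(1-4\eps)n_*P}$, which contradicts \eqref{lower}.
$\qquad\blacksquare$

\section{Appendix: pressure and entropy}

The facts below are standard. We include short proofs in the form needed here.

\bigskip
{\bf 6.1. The pressure and its subgradients.} Adding one particle to a
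configuration lowers the energy by at most $b$. Consequently, for every $i$ and
every shift-invariant DLR measure,
\beq\label{local}
P(u)\le P_i(u_i)+e^b\sum_{j\ne i}z_j,\qquad P_i(u_i)\le e^bz_i,\qquad
\rho_i\le e^bz_i .
\eeq
We also use the fact that the ergodic components of an invariant DLR measure are
DLR measures; see \cite[Chapter 14]{G}.

\bigskip
{\bf Lemma 6.1.} {\sl {\rm (i)} The limit \eqref{pressure} exists. The same limit
is obtained from the partition functions on tori, and from $Z(\Lam_L|Y)$
uniformly in the admissible boundary condition $Y$. Moreover,
$U(X|Y)\ge U(X)-CL^{d-1}$ for $X$ in $\Lam_L$.

{\rm (ii)} The set of density vectors of the shift-invariant DLR measures at $u$
coincides with $\partial P(u)$.}

\bigskip
{\bf Proof of Lemma 6.1.} (i) Partition functions increase with the volume and
multiply for sets at a distance greater than $R$. The usual superadditivity
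argument gives the limit. Only $O(L^{d-1})$ cells interact with the boundary
condition, or across the seams of a torus, and each of them gains at most $b$.
Hence $Z(\Lam_L|Y)$ and the torus partition function both lie between
$Z(\Lam_{L-2R})$ and $e^{CL^{d-1}}Z(\Lam_L)$.

(ii) The gradient of the convex function $\log Z(\Lam_L|Y)$ with respect to $u$
is the vector of conditional mean particle numbers. Average the resulting tangent
inequality over $Y$ under a shift-invariant DLR measure $\mu$, and use (i). This
gives $\rho(\mu)\in\partial P(u)$.

For the converse, note that in a fixed box every DLR measure has a density with
respect to $\lam$ bounded by $e^{bN}$, where $N$ is the number of particles. The
same is true of the Gibbs distributions on large tori. So, for bounded $u$, any
sequence of such measures has a subsequence converging on all local events,
together with the mean particle numbers. As the range is finite, the limit is a
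DLR measure at the limiting value of $u$.

In particular, shift-invariant DLR measures exist. Their density vectors at $u$
form a closed convex set, which contains all limits of $\nabla P(u^k)$ along
points of differentiability $u^k\to u$. By \cite[Theorem 25.6]{Ro}, the closed
convex hull of these limits is $\partial P(u)$. $\qquad\blacksquare$

\bigskip
{\bf 6.2. Shearer's inequality.} Let $m$ be a finite measure, and let $\nu$ be a
probability measure with a bounded density relative to $m^{\otimes\bbT}$. For
$A\subseteq\bbT$ let $f_A$ be the density of the marginal of $\nu$ on $A$. Its
entropy is $H(A)=-\int f_A\log f_A\,\rd m^{\otimes A}$.

\bigskip
{\bf Lemma 6.2.} {\sl If $\nu$ is invariant under the shifts of $\bbT$, then
$H(A)\ge|A|\,|\bbT|^{-1}H(\bbT)$ for every $A\subseteq\bbT$.}

\bigskip
{\bf Proof of Lemma 6.2.} Order the cells, and let $h_x$ be the conditional
entropy of the cell $x$ given all earlier cells. Then $H(\bbT)=\sum_xh_x$.
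Conditioning on fewer cells does not decrease conditional entropy. So for every
shift $y$ the chain rule gives $H(A)=H(A+y)\ge\sum_{x\in A+y}h_x$. Average this
inequality over $y\in\bbT$. $\qquad\blacksquare$

\end{document}
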